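\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nuc}{{\mathcal N}}
\newcommand{\HS}{{\rm HS}}

\title[Projection constants of copies of $\ell_p^n$]{Projection constants of isomorphic copies of $\ell_p^n$ in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<p<2$. We prove that copies of $\ell_p^n$ in $L_p$ with a fixed
distortion can have projection constant $n^{1/p-1/2-o(1)}$, and that their
projection constant is always $o(n^{1/p-1/2})$. We also apply the
construction to exponents $p>2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with how badly a good copy of $\ell_p^n$ can be
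complemented in $L_p=L_p[0,1]$. All spaces are real. The projection constant
of a subspace $E\subset L_p$ is the least norm of a projection from $L_p$
onto $E$. For $\lambda\geq1$, let $\gamma_p(n,\lambda)$ be the supremum of the
projection constants of the subspaces whose Banach--Mazur distance to
$\ell_p^n$ is at most $\lambda$. D.R. Lewis \cite{lewis} proved that every
$n$-dimensional subspace has projection constant at most $n^{|1/p-1/2|}$, so
\begin{equation}\label{eq:lewis}
\gamma_p(n,\lambda)\leq n^{|1/p-1/2|}.
\end{equation}
For a fixed large $\lambda$, with which power of $n$ does
$\gamma_p(n,\lambda)$ grow? Is it of smaller order than the right-hand side of
\eqref{eq:lewis}?

What is known depends on $\lambda$ and $p$. We refer to \cite{JS} for
background.

If $\lambda$ is close to $1$, then $\gamma_p(n,\lambda)$ is bounded in $n$, by
results of L.E. Dor \cite{dor} and G. Schechtman \cite{schechtman}.

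If $\lambda$ is large and $p\neq2$, it is unbounded, and hence $\ell_p$
contains an uncomplemented copy of itself. This is due to H.P. Rosenthal
\cite{rosenthal} for $p>2$, to G. Bennett, L.E. Dor, V. Goodman, W.B. Johnson
and C.M. Newman \cite{BDGJN} for the full range $1<p<2$, and to J. Bourgain
\cite{bourgain} for $p=1$. The two questions above go back to
\cite{bourgain}, where they are raised for $p=1$.

For $1<p<2$, the construction of \cite{BDGJN} moves a complemented Euclidean
subspace of $\ell_p^n$ into a badly complemented position. Such a subspace
has dimension $O(n^{2/p'})$, where $1/p+1/p'=1$, and with the optimal
dimensions the method gives
\begin{equation}\label{eq:old}
\gamma_p(n,\lambda)\geq c\,n^{\frac2{p'}\left(\frac1p-\frac12\right)}.
\end{equation}
We know of no better lower bound in the literature, and of no upper bound of
smaller order than \eqref{eq:lewis}. In a related, qualitative direction,
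A. Szankowski \cite{szankowski} for $1<p<2$, and G. Cai and L. Sun \cite{CS}
for $p>2$, found copies of $\ell_p$ in $\ell_p$ whose quotient fails the
approximation property.

Our two main results answer both questions for $1<p<2$.

\begin{thm}\label{thm:lower}
Let $1<p<2$. There are constants $\lambda_p$ and $C_p$ such that, for all
$\lambda\geq\lambda_p$ and $n\geq2$,
$$\gamma_p(n,\lambda)\geq n^{\frac1p-\frac12}\,e^{-C_p\sqrt{\log n}}.$$
\end{thm}

\begin{thm}\label{thm:upper}
Let $1<p<2$. There is $c_p>0$ such that, for all $\lambda\geq1$ and $n\geq2$,
$$\gamma_p(n,\lambda)\leq C_{p,\lambda}\,n^{\frac1p-\frac12}\,
(\log n)^{-c_p/\lambda^2}.$$
\end{thm}

Thus, for every fixed $\lambda\geq\lambda_p$,
$$\lim_{n\to\infty}\frac{\log\gamma_p(n,\lambda)}{\log n}=\frac1p-\frac12
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\gamma_p(n,\lambda)}{n^{1/p-1/2}}=0.$$
We do not determine the exact rate in the second limit.

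The construction for Theorem \ref{thm:lower} works for every $p$. For $p>2$
it gives the following partial result. The ratio of its two exponents tends
to $1$ as $p\to\infty$, but the exact exponent in this range is left open.

\begin{thm}\label{thm:large}
Let $2<p<\infty$. Then $\gamma_p(n,\lambda)\leq\lambda n^{1/p}$ for all $n$
and $\lambda$. For each $\alpha<\frac{p-2}{p(p+1)}$ there is $\lambda$ such
that $\gamma_p(n,\lambda)\geq n^\alpha$ for all large $n$.
\end{thm}

Section \ref{sec:prelim} collects the known facts that we use. In Section
\ref{sec:lower} we turn the tensor powers of an operator without good
extensions into embeddings of bounded distortion, and deduce Theorem
\ref{thm:lower}. Section \ref{sec:upper} proves Theorem \ref{thm:upper} by
restricting the basis vectors to sets of bounded overlap. Theorem
\ref{thm:large} is proved in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:prelim}

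Throughout, $\beta=|1/p-1/2|$. Constants $c,C$ depend only on $p$ unless we
say otherwise, and $A^t$ is the transpose of $A$.

For an operator $A$ between finite-dimensional $\ell_p$-spaces, the nuclear
norm $\Nuc(A)$ is the infimum of $\sum_j\|\phi_j\|_{p'}\|y_j\|_p$ over all
representations $A=\sum_j\langle\phi_j,\cdot\rangle y_j$. It is immediate that
\begin{equation}\label{eq:nuclear}
|\tr(RA)|\leq\|R\|\,\Nuc(A),\qquad \Nuc(A\otimes B)\leq\Nuc(A)\,\Nuc(B).
\end{equation}
We say that a normed space $H$ \emph{factors through $\ell_p^h$ with constant
$\Lambda$} if there are $\iota:H\to\ell_p^h$ and $\pi:\ell_p^h\to H$ with
$\pi\iota=I$, $\|\iota\|\leq\Lambda$ and $\|\pi\|\leq1$.

\begin{lem}\label{lem:euclid}
Let $1<p<2$. There are $c_0,C>0$ such that, for every $r\geq1$:
\begin{enumerate}
\item some $2r\times r$ matrix $U_0$ with orthonormal columns satisfies
$\|U_0x\|_p\geq c_0(2r)^\beta\|x\|_2$ for all $x\in\R^r$;
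\item $\ell_2^r$ factors through $\ell_p^h$ with constant $C$, for some
$h\leq Cr^{p'/2}$.
\end{enumerate}
\end{lem}

Part (1) is Kashin's theorem \cite{kashin} for the $\ell_1$-norm, combined
with H\"older's inequality. For (2), the space $\ell_{p'}^h$ contains a
$2$-isomorphic copy of $\ell_2^r$ (\cite{BDGJN}, \cite{FLM}). This copy is well
complemented by Maurey's extension theorem \cite{maurey2}, and one takes
adjoints.

For $1<p<2$ and a probability vector $\sigma\in\R^m$, put
$$|x|_\sigma^2=\sum_i x_i^2\,\sigma_i^{-2\beta}\qquad(0/0=0).$$
H\"older's inequality gives $\|x\|_p\leq|x|_\sigma$. The next lemma is a case of
Maurey's factorization theorem \cite{maurey1}.

\begin{lem}\label{lem:maurey}
Let $1<p<2$ and let $u$ be an operator from a Hilbert space to $\ell_p^m$.
There is a probability vector $\sigma$ such that
$|ux|_\sigma\leq2\|u\|\,\|x\|$ for all $x$.
\end{lem}

Indeed, that theorem reduces the claim to the inequality
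$\|(\sum_k|ux_k|^2)^{1/2}\|_p\leq2\|u\|(\sum_k\|x_k\|^2)^{1/2}$. Gaussian
averaging gives this inequality, even with $\sqrt{\pi/2}$ in place of $2$.

\begin{lem}\label{lem:minimax}
Let $T:\ell_p^n\to\ell_p^N$ be injective. Suppose that, for each random vector
$y$ in the unit ball of $\ell_p^N$, some left inverse $S$ of $T$ satisfies
$\E\|Sy\|_p\leq B$. Then $T$ has a left inverse of norm at most $B$.
\end{lem}

\begin{proof}
The quantity $\E\|Sy\|_p$ is convex in $S$. It is affine and continuous in the
law of $y$, which ranges over a weakly compact convex set. By the minimax
theorem $\inf_S\|S\|\leq B$, and the infimum is attained.
\end{proof}

\section{Lower bounds based on tensor powers}\label{sec:lower}

Tensor powers multiply extension constants, but they also multiply
distortions. We avoid the second effect by changing one tensor factor at a
time, each change taking place in its own summand of an $\ell_p$-sum. The
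passage from $T_0$ to $T$ below is the device used in \cite{rosenthal} and
\cite{BDGJN}.

\begin{prop}\label{prop:chain}
Let $1<p<\infty$ and $\Lambda\geq1$, and let $H$ factor through $\ell_p^h$ with
constant $\Lambda$. Let $U,V:H\to\ell_p^d$ satisfy
$$\|x\|\leq\|Ux\|_p\leq\Lambda\|x\|,\qquad\|Vx\|_p\leq\tfrac12\|x\|.$$
Let $G:\R^d\to H$ be a nonzero linear map, and put
$\Gamma=|\tr(VG)|/\Nuc(UG)$. Then, for every $K\geq1$ and
$n\geq Khd^{K-1}$,
$$\gamma_p(n,12\Lambda^2)\geq\frac{\Gamma^K}{2\Lambda}.$$
\end{prop}

\begin{proof}
Let $Y$ be $(\R^d)^{\otimes K}$ with the $\ell_p$-norm. For $1\leq j\leq K$ let
$$X_j=(\R^d)^{\otimes(j-1)}\otimes H\otimes(\R^d)^{\otimes(K-j)},$$
normed as the $\ell_p$-sum of $d^{K-1}$ copies of $H$. Let $U_j,V_j:X_j\to Y$
act as $U$ and $V$ on the $j$-th factor. They satisfy the same inequalities
as $U$ and $V$. Put $X=(X_1\oplus\dots\oplus X_K)_p$, and define
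$T_0:X\to\ell_p^K(Y)$ by
$$T_0x=(U_1x_1-V_2x_2,\ \dots,\ U_{K-1}x_{K-1}-V_Kx_K,\ U_Kx_K).$$
By the triangle inequality,
$$\tfrac12\|x\|\leq\|T_0x\|\leq(\Lambda+\tfrac12)\|x\|.$$

Since $n\geq Khd^{K-1}$, the space $X$ factors through $\ell_p^n$ with constant
$\Lambda$, say by $\iota$ and $\pi$. Define
$$T:\ell_p^n\to\ell_p^n\oplus_p\ell_p^K(Y),\qquad
Tf=(f-\iota\pi f,\ T_0\pi f).$$
Then $\|T\|\leq4\Lambda$, and
$$\|f\|\leq\|f-\iota\pi f\|+\Lambda\|\pi f\|\leq3\Lambda\|Tf\|.$$
The target of $T$ embeds isometrically in $L_p$, and the range of $T$ is at
distance at most $12\Lambda^2$ from $\ell_p^n$. Let $P$ be a projection onto this
range. Since $T\iota x=(0,T_0x)$, the map $S_0y=\pi T^{-1}P(0,y)$ is a left
inverse of $T_0$, and $\|S_0\|\leq3\Lambda\|P\|$.

Given $\zeta\in H^{\otimes K}$, let $x\in X$ have components
$$x_j=\big(U^{\otimes(j-1)}\otimes I\otimes V^{\otimes(K-j)}\big)\zeta.$$
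For $j<K$ we have
$U_jx_j=(U^{\otimes j}\otimes V^{\otimes(K-j)})\zeta=V_{j+1}x_{j+1}$. Hence
$$T_0x=(0,\dots,0,U^{\otimes K}\zeta),\qquad\text{while}\qquad
V_1x_1=V^{\otimes K}\zeta.$$
Define $R:Y\to Y$ by $Ry=V_1\big(S_0(0,\dots,0,y)\big)_1$. Then
$RU^{\otimes K}=V^{\otimes K}$ and $\|R\|\leq2\Lambda\|P\|$. By
\eqref{eq:nuclear},
$$|\tr(VG)|^K=\big|\tr\big(R\,(UG)^{\otimes K}\big)\big|
\leq2\Lambda\|P\|\,\Nuc(UG)^K,$$
which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $H=\ell_2^r$ and $d=2r$, and take $U_0$ and $h$ from Lemma
\ref{lem:euclid}. Let $V_0$ consist of the first $r$ columns of a Haar
distributed orthogonal $d\times d$ matrix. Each vector $V_0U_0^te_j$ is
uniformly distributed on a sphere of $\R^d$ of radius at most $1$, so
$$\E\|V_0U_0^te_j\|_{p'}\leq Cd^{1/p'-1/2}=Cd^{-\beta}.$$
These vectors are the rows of $U_0V_0^t$. We can therefore fix $V_0$ with
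$\Nuc(U_0V_0^t)\leq Cd^{1-\beta}$. Put
$$U=\frac{U_0}{c_0d^\beta},\qquad V=\frac{V_0}{2d^\beta},\qquad G=V_0^t.$$
Since $\|y\|_p\leq d^\beta\|y\|_2$ on $\R^d$, the hypotheses of Proposition
\ref{prop:chain} hold with $\Lambda$ depending only on $p$. As
$\tr(V_0V_0^t)=r$, we get
$$\Gamma=\frac{c_0\,r}{2\,\Nuc(U_0V_0^t)}\geq c_1d^\beta,$$
where $0<c_1\leq1$ depends only on $p$. Set $\lambda_p=12\Lambda^2$. The choice
$K=1$ would now give \eqref{eq:old}.

Since $\gamma_p\geq1$, it is enough to consider large $n$. Take
$r=\lceil e^{\sqrt{\log n}}\rceil$, so that $h\leq e^{C\sqrt{\log n}}\leq n$, and
let $K$ be the largest integer with $Khd^{K-1}\leq n$. Then
$1\leq K\leq1+\sqrt{\log n}$ and $d^K>n/((K+1)h)$. For $\lambda\geq\lambda_p$
we conclude that
$$\gamma_p(n,\lambda)\geq\frac{c_1^K}{2\Lambda}
\left(\frac n{(K+1)h}\right)^{\beta}\geq n^\beta e^{-C_p\sqrt{\log n}}.$$
This proves the theorem.\qed

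\section{Upper bounds based on sets of bounded overlap}\label{sec:upper}

In this section $1<p<2$, and $T=(t_{\omega i}):\ell_p^n\to\ell_p^N$ satisfies
\begin{equation}\label{eq:T}
\lambda^{-1}\|a\|_p\leq\|Ta\|_p\leq\|a\|_p.
\end{equation}
In particular $\sum_\omega|t_{\omega i}|^p\leq1$ for each $i$. We will use the
identities $p(1+2\beta)=2$ and $\beta+1/p'=1/2$.

We first change both densities so that $T$ becomes an isomorphic embedding of
Hilbert spaces. This is a two-sided variant of the theorem of W.B. Johnson and
L. Jones \cite{JJ}.

\begin{lem}\label{lem:density}
Let $\rho_\omega\geq0$ and $\sum_\omega\rho_\omega\leq1$. There are strictly
positive probability vectors $w\in\R^n$ and $\nu\in\R^N$ such that
\begin{enumerate}
\item $\rho_\omega\leq4\nu_\omega$ and
$\sum_iw_i|t_{\omega i}|^p\leq4\nu_\omega$ for every $\omega$;
\item $(4\lambda)^{-1}|a|_w\leq|Ta|_\nu\leq4|a|_w$ for every $a\in\R^n$.
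\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal K$ be the compact convex set of pairs $(w,\nu)$ of probability
vectors with $w_i\geq1/(2n)$ and $\nu_\omega\geq1/(4N)$. For
$(w,\nu)\in\mathcal K$, let $\Phi(w,\nu)$ consist of the pairs
$(w',\nu')\in\mathcal K$ such that, for all $\omega$ and $a$,
\begin{gather*}
\rho_\omega\leq4\nu'_\omega,\qquad
\sum_iw_i|t_{\omega i}|^p\leq4\nu'_\omega,\\
|Ta|_{\nu'}\leq4|a|_w,\qquad|a|_{w'}\leq4\lambda|Ta|_\nu.
\end{gather*}
The graph of $\Phi$ is closed. Its values are convex, because
$s\mapsto s^{-2\beta}$ is convex.

The values are also nonempty. By \eqref{eq:T} we have $\|Ta\|_p\leq|a|_w$ and
$\|a\|_p\leq\lambda|Ta|_\nu$. Lemma \ref{lem:maurey} gives probability vectors
$\sigma,\sigma'$ with $|Ta|_\sigma\leq2|a|_w$ and
$|a|_{\sigma'}\leq2\lambda|Ta|_\nu$. Take $w_i'=\frac12(\sigma_i'+1/n)$, and any
probability vector $\nu'$ with
$$\nu'_\omega\geq\frac14\Big(\sigma_\omega+\rho_\omega
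+\sum_iw_i|t_{\omega i}|^p+\frac1N\Big).$$
Since $4^\beta\leq2$, the pair $(w',\nu')$ lies in $\Phi(w,\nu)$. Kakutani's
theorem now gives a fixed point of $\Phi$, which satisfies (1) and (2).
\end{proof}

Fix such $w$ and $\nu$. For linear maps between $\R^n$ and $\R^N$, we write
$\|\cdot\|_{(p)}$ for the operator norm with respect to the $\ell_p$-norms. We
write $\|\cdot\|_{(2)}$, $\|\cdot\|_{\HS}$ and ${}^*$ for the operator norm,
the Hilbert--Schmidt norm and the adjoint with respect to $|\cdot|_w$ and
$|\cdot|_\nu$. The vectors $b_i=w_i^\beta e_i$ and
$u_\omega=\nu_\omega^\beta e_\omega$ form orthonormal bases.

The adjoint $T^*$ may have a large norm on $\ell_p$. To control it, we restrict
the vectors $Te_i$ to sets of bounded overlap. The idea of finding the mass of
an $\ell_p$-basis on disjoint sets is due to Dor \cite{dor}.

\begin{lem}\label{lem:overlap}
For each $0<\tau\leq1$ there is $T_\tau:\R^n\to\R^N$ such that
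$$\|T-T_\tau\|_{\HS}\leq\tau^\beta\sqrt n,\qquad
\|T_\tau^*\|_{(p)}\leq\frac{16}\tau,\qquad
\|T_\tau^*\|_{(2)}\leq\frac{16}\tau.$$
\end{lem}

\begin{proof}
Put
$$s_{\omega i}=\frac{w_i|t_{\omega i}|^p}{\nu_\omega},\qquad
E_i=\{\omega:s_{\omega i}>\tau\},\qquad T_\tau e_i=\chi_{E_i}Te_i.$$
By Lemma \ref{lem:density}, $\sum_is_{\omega i}\leq4$. So each $\omega$ lies in at
most $4/\tau$ of the sets $E_i$. First,
$$\|T-T_\tau\|_{\HS}^2
=\sum_i\sum_{\omega\notin E_i}t_{\omega i}^2\Big(\frac{w_i}{\nu_\omega}\Big)^{2\beta}
=\sum_i\sum_{\omega\notin E_i}|t_{\omega i}|^ps_{\omega i}^{2\beta}
\leq\tau^{2\beta}n.$$
Next,
$(T_\tau^*y)_i=\sum_{\omega\in E_i}t_{\omega i}(w_i/\nu_\omega)^{2\beta}y_\omega$,
and
$$|t_{\omega i}|(w_i/\nu_\omega)^{2\beta}
=|t_{\omega i}|^{p-1}s_{\omega i}^{2\beta}\leq4|t_{\omega i}|^{p-1}.$$
H\"older's inequality gives $|(T_\tau^*y)_i|\leq4\|\chi_{E_i}y\|_p$, whence
$\|T_\tau^*\|_{(p)}\leq4(4/\tau)^{1/p}$. Finally, since $|Tb_i|_\nu\leq4$,
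$$|T_\tau^*y|_w^2=\sum_i\langle Tb_i,\chi_{E_i}y\rangle_\nu^2
\leq16\sum_i|\chi_{E_i}y|_\nu^2\leq\frac{64}\tau|y|_\nu^2,$$
so $\|T_\tau^*\|_{(2)}\leq8\tau^{-1/2}$.
\end{proof}

Let $S=(T^*T)^{-1}T^*$. This is a left inverse of $T$, with
$\|S\|_{(2)}\leq4\lambda$ and $\|S\|_{\HS}\leq4\lambda\sqrt n$. We approximate it
by an iteration in which $T^*$ is replaced by ever finer truncations. Put
$$\theta=\frac1{512\lambda^2},\qquad L=1+\frac2\beta,\qquad
C_0=\log5+\frac1\beta\log\frac1\theta.$$

\begin{lem}\label{lem:iteration}
For every $j\geq0$ there is $S_j:\R^N\to\R^n$ with
$$\|S-S_j\|_{\HS}\leq4\lambda(1-\theta)^j\sqrt n,\qquad
\|S_j\|_{(p)}\leq\exp(C_0L^j).$$
\end{lem}

\begin{proof}
Set $S_0=0$, $M_0=1$, and recursively
\begin{gather*}
\tau_j=\Big(\frac{\theta(1-\theta)^j}{M_j}\Big)^{1/\beta},\qquad
M_{j+1}=\frac{5M_j}{\tau_j},\\
S_{j+1}=S_j+\tfrac1{16}T_{\tau_j}^*(I-TS_j).
\end{gather*}
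In each of the norms $\|\cdot\|_{(p)}$ and $\|\cdot\|_{(2)}$ we have
\begin{equation}\label{eq:M}
\|I-TS_j\|\leq1+4\|S_j\|\leq M_j.
\end{equation}
This holds for $j=0$. If it holds for $j$, Lemma \ref{lem:overlap} gives
$\|S_{j+1}\|\leq\|S_j\|+M_j/\tau_j$, so it holds for $j+1$.

Since $M_j\geq5^j\geq(1-\theta)^{-j}$, we have
$1/\tau_j\leq(M_j^2/\theta)^{1/\beta}$. Thus $\log M_{j+1}\leq L\log M_j+C_0$,
and so $\log M_j\leq C_0L^j$. This proves the second assertion.

Let $\Delta_j=S-S_j$. From $T^*TS=T^*$ we get $T^*(I-TS_j)=T^*T\Delta_j$. Hence
$$\Delta_{j+1}=\big(I-\tfrac1{16}T^*T\big)\Delta_j
+\tfrac1{16}(T-T_{\tau_j})^*(I-TS_j).$$
By Lemma \ref{lem:density}, the spectrum of $\frac1{16}T^*T$ lies in
$[2\theta,1]$. With Lemma \ref{lem:overlap} and \eqref{eq:M}, this gives
\begin{align*}
\|\Delta_{j+1}\|_{\HS}
&\leq(1-2\theta)\|\Delta_j\|_{\HS}+\tau_j^\beta M_j\sqrt n\\
&=(1-2\theta)\|\Delta_j\|_{\HS}+\theta(1-\theta)^j\sqrt n.
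\end{align*}
The first assertion follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $T_E:\ell_p^n\to E\subset L_p$ satisfy $\|T_E\|\leq1$ and
$\|T_E^{-1}\|\leq\lambda$. Choose a conditional expectation $Q$ onto a finite
$\sigma$-algebra such that $\|Qf\|\geq\frac12\|f\|$ on $E$. Its range is
isometric to some $\ell_p^N$. If $S$ is a left inverse of $QT_E$, then $T_ESQ$
is a projection onto $E$ of norm at most $\|S\|$. So, after doubling $\lambda$,
it suffices to find a left inverse of the required norm for each $T$ as in
\eqref{eq:T}. By \eqref{eq:lewis}, we may assume that $n$ is large in terms of
$p$ and $\lambda$.

We use Lemma \ref{lem:minimax}. Let $y$ be a random vector in the unit ball of
$\ell_p^N$. Take $w$ and $\nu$ from Lemma \ref{lem:density} with
$\rho_\omega=\E|y_\omega|^p$, and let $S=(T^*T)^{-1}T^*$. Let $k$ be the largest
integer with $C_0L^k\leq\frac\beta2\log n$, and put
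$\delta=4\lambda(1-\theta)^k$. By Lemma \ref{lem:iteration}, $S=S_k+\Delta$ with
$$\|S_k\|_{(p)}\leq n^{\beta/2},\qquad\|\Delta\|_{\HS}\leq\delta\sqrt n,\qquad
\delta\leq C_{p,\lambda}(\log n)^{-\theta/\log L}.$$

Write $y=y'+y''$, where $y''$ keeps the coordinates with
$|y_\omega|^p>\delta^2n\nu_\omega$. Then
$$|y'|_\nu^2=\sum_\omega|y'_\omega|^p
\Big(\frac{|y'_\omega|^p}{\nu_\omega}\Big)^{2\beta}\leq(\delta^2n)^{2\beta},$$
and so $\|Sy'\|_p\leq|Sy'|_w\leq4\lambda\delta^{2\beta}n^\beta$.

The coefficients of $y''$ in the basis $(u_\omega)$ satisfy
$$|y''_\omega|\,\nu_\omega^{-\beta}
\leq|y_\omega|^p(\delta^2n\nu_\omega)^{-1/p'}\nu_\omega^{-\beta}
=(\delta^2n)^{-1/p'}|y_\omega|^p\,\nu_\omega^{-1/2}.$$
Using $\rho_\omega\leq4\nu_\omega$ and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\E\|\Delta y''\|_p\leq\E|\Delta y''|_w
&\leq4(\delta^2n)^{-1/p'}\sum_\omega\nu_\omega^{1/2}|\Delta u_\omega|_w\\
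&\leq4(\delta^2n)^{-1/p'}\|\Delta\|_{\HS}\leq4\delta^{2\beta}n^\beta.
\end{align*}
Finally, $\|S_ky''\|_p\leq n^{\beta/2}$. Altogether,
$$\E\|Sy\|_p\leq8\lambda\delta^{2\beta}n^\beta+n^{\beta/2}
\leq C_{p,\lambda}\,n^\beta(\log n)^{-2\beta\theta/\log L}.$$
The bound does not depend on $y$, so Lemma \ref{lem:minimax} completes the
proof.\qed

\section{Application to exponents $p>2$}\label{sec:large}

Now $p>2$, $q=p'$ and $\beta=1/2-1/p=1/q-1/2$. We apply Proposition
\ref{prop:chain} with a different pair $U,V$, built from the extremal vectors
for the discrete uncertainty principle (compare \cite{DS}).

Let $k=2^s$ and $m=k^3$, and identify $\R^m$ with the functions on
${\mathbb F}_2^{3s}$. Let $F$ be the Walsh transform, with entries
$m^{-1/2}(-1)^{\xi\cdot x}$. It is orthogonal, and $F^2=I$. Choose
$v_1,\dots,v_s\in{\mathbb F}_2^{3s}$ successively, each uniformly outside the
span of the previous ones. Independently, choose a uniform point $x_0$ and
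uniform signs $\epsilon_1,\dots,\epsilon_s$. Put
$$g=k^{-1/2}\sum_{A\subset\{1,\dots,s\}}\epsilon_A\,e_{x_0+v_A},\qquad
\epsilon_A=\prod_{i\in A}\epsilon_i,\quad v_A=\sum_{i\in A}v_i.$$
The vector $g$ has $k$ nonzero entries, of modulus $k^{-1/2}$, and $Fg$ has
$k^2$ nonzero entries, of modulus $k^{-1}$. Hence
\begin{equation}\label{eq:g}
\|g\|_2=1,\qquad\|g\|_q=k^\beta,\qquad\|Fg\|_q=k^{2\beta}.
\end{equation}

\begin{lem}\label{lem:moment}
If $0<\eta<p/2-1$, then for every $f\in\R^m$,
$$\E|\langle g,f\rangle|^p\leq C_{p,\eta}\,\frac{k^\eta}m
\big(k^{-p\beta}\|f\|_p^p+\|Ff\|_p^p\big).$$
\end{lem}

\begin{proof}
Let $Z_0=f$ and $Z_{j+1}(x)=Z_j(x)+\epsilon_{j+1}Z_j(x+v_{j+1})$, so that
$\langle g,f\rangle=k^{-1/2}Z_s(x_0)$. By Taylor's formula,
$$\tfrac12\big(|a+b|^p+|a-b|^p\big)
\leq|a|^p+|b|^p+C\big(|a|^{p-2}b^2+a^2|b|^{p-2}\big).$$
Let $\E_j$ be the expectation given $(v_i,\epsilon_i)_{i\leq j}$. The conditional
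law of $v_{j+1}$ is at most twice the uniform law. With $Q_j=\|Z_j\|_2^2/m$,
Young's inequality gives
\begin{align*}
\E_j\|Z_{j+1}\|_p^p
&\leq2\|Z_j\|_p^p+4C\,Q_j\sum_x|Z_j(x)|^{p-2}\\
&\leq2^{1+\eta}\|Z_j\|_p^p+C_{p,\eta}\,m\,Q_j^{p/2}.
\end{align*}
We have $FZ_j(\xi)=Ff(\xi)\prod_{i\leq j}(1+\epsilon_i(-1)^{\xi\cdot v_i})$. So
$Q_j$ is $2^j$ times the mean of $|Ff|^2$ over the coset
$\{\xi:(-1)^{\xi\cdot v_i}=\epsilon_i,\ i\leq j\}$. As the signs vary, these
cosets partition ${\mathbb F}_2^{3s}$. Jensen's inequality yields
$m\,\E Q_j^{p/2}\leq2^{jp/2}\|Ff\|_p^p$. Iterating, and using $1+\eta<p/2$,
$$\E\|Z_s\|_p^p\leq k^{1+\eta}\|f\|_p^p+C_{p,\eta}\,k^{p/2}\|Ff\|_p^p.$$
Divide by $mk^{p/2}$, and note that $p\beta=p/2-1$.
\end{proof}

The next lemma is a one-sided sampling estimate. Two-sided results of this
type are due to E. Kosov \cite{kosov}. We include a short proof, which
combines the $p$-norm perceptron of \cite{GLS} with the sample compression
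argument of Littlestone and Warmuth.

\begin{lem}\label{lem:sampling}
Let $H$ be a finite-dimensional subspace of $\ell_p$, and let $d\geq2$, $B\geq1$.
Let $z_1,\dots,z_d$ be independent random elements of the unit ball of $H^*$
with $\E|z_i(f)|^p\leq B\|f\|^p/d$ for all $f\in H$. Then, with positive
probability,
$$\sum_i|z_i(f)|^p\leq CB(\log d)^2\|f\|^p\qquad\text{for all }f\in H.$$
\end{lem}

\begin{proof}
For $0\neq y\in H^*$, let $Jy$ be the unique unit vector of $H$ with
$y(Jy)=\|y\|$. Apply the inequality
$|a+b|^q\leq|a|^q+q|a|^{q-1}\operatorname{sgn}(a)\,b+2|b|^q$ to the coordinates
of norm-preserving extensions. We get, for $\|z\|\leq1$,
\begin{equation}\label{eq:smooth}
\|y+z\|^q\leq\|y\|^q+q\|y\|^{q-1}z(Jy)+2.
\end{equation}

Fix a unit vector $f$ and $0<t\leq1$, and suppose that
$I=\{i:|z_i(f)|\geq t\}$ is nonempty. For $i\in I$ choose $z_i'=\pm z_i$ with
$z_i'(f)\geq t$. Let $y_1$ be one of the $z_i'$. As long as some $i\in I$ has
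$z_i'(Jy_l)<t/2$, put $y_{l+1}=y_l+z_i'$. Then $\|y_l\|\geq y_l(f)\geq lt$. By
\eqref{eq:smooth} and the concavity of $a\mapsto a^{1/q}$,
$$\|y_{l+1}\|\leq\|y_l\|+t/2+2(lt)^{1-q}.$$
Summing gives $lt\leq1+lt/2+Ct^{1-q}l^{2-q}$, which forces
$l\leq L_t:=\lceil C_1t^{-p}\rceil$. So the process stops at a nonzero sum $y$
of at most $L_t$ terms $\pm z_i$, with $|z_i(Jy)|\geq t/2$ for every $i\in I$.

There are at most $(2d+1)^{L_t}$ lists of at most $L_t$ signed indices. Fix a
list, condition on the $z_i$ that occur in it, and suppose that its sum $y$ is
nonzero. The number of other indices with $|z_i(Jy)|\geq t/2$ is a sum of
independent indicators, with mean at most $B(2/t)^p$. By Chernoff's bound, it
exceeds $N_t=C_2Bt^{-p}\log d$ with probability at most $e^{-N_t}$, provided
$C_2$ is large. Take a union bound over all lists and all dyadic
$t\in[\frac12d^{-1/p},1]$. For $C_2$ large enough, with positive probability,
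$$\#\{i:|z_i(f)|\geq t\}\leq L_t+N_t$$
for all these $t$ and all unit vectors $f$. On this event,
$$\sum_i|z_i(f)|^p\leq1+\sum_t(2t)^p(L_t+N_t)\leq CB(\log d)^2,$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

Let $T:\ell_p^n\to E\subset L_p$ satisfy $\|T\|\leq1$ and
$\|T^{-1}\|\leq\lambda$. Extend each coordinate of $T^{-1}$ to $L_p$ by the
Hahn--Banach theorem, and compose with $T$. This gives a projection onto $E$ of
norm at most $\lambda n^{1/p}$.

For the lower bound, fix $0<\eta<p/2-1$. Constants may now depend on $\eta$. Let
$d=\lceil k^{p+1}\rceil$, with $k$ so large that $d\geq2m$. Put
$$Uf=(k^{-\beta}f,\ Ff,\ 0)\in\ell_p^d,$$
and let $H$ be $\R^m$ with the norm $\|f\|=\|Uf\|_p$. By \eqref{eq:g}, the
functional $z=k^{-2\beta}\langle g,\cdot\rangle$ has norm at most $1$ on $H$.
Since $mk^{2p\beta}=k^{p+1}$, Lemma \ref{lem:moment} gives
$\E|z(f)|^p\leq Ck^\eta\|f\|^p/d$. By Lemma \ref{lem:sampling}, there are values
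$g_1,\dots,g_d$ of $g$ for which
$$M:H\to\ell_p^d,\qquad Mf=(\langle g_i,f\rangle)_{i\leq d},$$
has norm at most $Ck^{2\beta+\eta}$. Put $V=M/(2\|M\|)$ and $Ge_i=g_i$. Then
$\tr(MG)=d$, so
\begin{equation}\label{eq:trace}
\tr(VG)\geq c\,d\,k^{-2\beta-\eta}.
\end{equation}

Let $A$ be an $m\times d$ matrix. Expand $FA$ along the rows of $A$. Since
$\|Fe_x\|_p=m^{-\beta}$, H\"older's inequality gives
$$\Nuc(FA)\leq m^{-\beta}\sum_x\|A^te_x\|_q
\leq m^{-\beta}m^{1/p}\Big(\sum_i\|Ae_i\|_q^q\Big)^{1/q}.$$
We apply this with $A=FG$ and with $A=G$. By \eqref{eq:g}, and since
$(m/d)^{1/p}\leq k^{-2\beta}$,
$$\Nuc(UG)\leq k^{-\beta}\Nuc(G)+\Nuc(FG)
\leq2k^{-2\beta}m^{1/p}d^{1/q}\leq2d\,k^{-4\beta}.$$
Together with \eqref{eq:trace}, this gives $\Gamma\geq c\,k^{2\beta-\eta}$.

Let $\alpha<2\beta/(p+1)=\frac{p-2}{p(p+1)}$. Choose $\eta$ small, and then $k$
large, so that $\log\Gamma/\log d>\alpha$. The space $H$ is now fixed, and it
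factors through $\ell_p^d$ with some constant $\Lambda$. Apply Proposition
\ref{prop:chain} with the largest $K$ such that $Kd^K\leq n$. Since
$K=(1+o(1))\log n/\log d$, we obtain $\gamma_p(n,12\Lambda^2)\geq n^\alpha$ for
all large $n$.\qed

\end{document}
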